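\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\Ps}{\mathcal P}
\newcommand{\Ls}{\mathcal L}
\newcommand{\tb}{\overline\theta}
\newcommand{\eps}{\epsilon}
\newcommand{\tO}{\widetilde O}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spt}{spt}
\allowdisplaybreaks

\title{Sharp Stability And Recovery Rates For The\\ Optimal Transport Denoiser}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garc\'ia Trillos and Sen showed that, when the posterior mean has a density, a unique denoiser has the least risk among those distributed like the latent variable. They also showed that a penalized problem in the observable space recovers this optimal transport (OT) based denoiser in the limit. We prove quantitative versions of both results in the normal location model on $\R^d$, uniformly over all priors on a ball and with no regularity or nondegeneracy assumption. Uniqueness becomes a growth inequality with the optimal exponent $\min\{1/3,1/(2q)\}$ in $\mathbb L^q$, up to an arbitrarily small loss when $q\ge3/2$. For $d\ge2$ and $1\le q<3/2$, the minimax error of estimating the denoiser from $n$ observations is of exact order $(\log\log n/\log n)^{1/3}$, the cube root of the rate for $d=1$. The worst-case error of the penalized problem has the same order, with $n$ replaced by the inverse penalty parameter. For $q\ge3/2$ the optimal exponent lies between $1/(2q)$ and $1/(2q)+92/d$. In particular, $1/4$ is the best dimension-free exponent in $\mathbb L^2$. The upper bounds for estimation are attained by plugging in the nonparametric maximum likelihood estimator of the prior.
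\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^d$ be the closed ball of radius $R$ about the origin. We study the model
\begin{equation}\label{model}
Z\mid\Theta=\theta\sim N(\theta,I_d),\qquad \Theta\sim G\in\Ps(\Omega).
\end{equation}
Write $\mu_G$ and $f_G$ for the law and density of $Z$, and $\tb_G(z):=\E[\Theta\mid Z=z]$. The posterior mean $\tb_G(Z)$ is less dispersed than $\Theta$. To correct this, Garc\'ia Trillos and Sen \cite{GS} considered, for general likelihoods, the problem
\begin{equation}\label{hard}
\min_{\delta}\ \E|\delta(Z)-\Theta|^2\qquad\text{subject to}\quad\delta_\sharp\mu_G=G.
\end{equation}
Their main result \cite[Theorem 2.4]{GS} says that if $\tb_G(Z)$ has a density, then \eqref{hard} has a unique solution $\delta^*_G$, the \emph{OT-based denoiser}. They also proved \cite[Theorem 3.7]{GS} that solutions of
\begin{equation}\label{soft}
\min_{\delta:\R^d\to\Omega}\ \E|\delta(Z)-\Theta|^2+\frac1{2\tau}W_2^2(\mu_H,\mu_G),\qquad H=\delta_\sharp\mu_G,
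\end{equation}
converge to $\delta^*_G$ as $\tau\to0$. Neither result is quantitative. The following example shows two ways in which a nearly optimal denoiser can differ from $\delta_G^*$.

\begin{example}[Two atoms]\label{ex}
Let $G$ be uniform on $\{\pm\eps e_1\}$, with $\eps\le\min\{1,R\}$. Then $\tb_G(z)=\eps\tanh(\eps z_1)e_1$ and $\delta^*_G(z)=\eps\sgn(z_1)e_1$. Reverse the sign of $\delta_G^*$ on $\{|z_1|<h\}$, where $h\le1$. The constraint still holds, the risk increases by order $\eps^3h^2$, and the denoiser moves by order $\eps h^{1/q}$ in $\mathbb L^q(\mu_G)$. The displacement is thus the power $1/3$ of the excess risk as $\eps\to0$, and the power $1/(2q)$ as $h\to0$.
\end{example}

We address three questions.
\begin{enumerate}
\item[\textbf{Q1.}] How far from $\delta^*_G$ can a nearly feasible and nearly optimal denoiser be?
\item[\textbf{Q2.}] How fast do solutions of \eqref{soft} converge?
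\item[\textbf{Q3.}] How accurately can $\delta^*_G$ be estimated from a sample of $\mu_G$?
\end{enumerate}

\textbf{Theorem}~\ref{main} answers Q1: Example~\ref{ex} gives the worst exponents, over all priors and in all dimensions. \textbf{Theorem}~\ref{rates} treats Q2 and Q3 together. It gives exact rates when $d=1$ or $q<3/2$, and the optimal dimension-free exponent for every other $q$. Its lower bounds do not follow from Example~\ref{ex}, since they require priors that the data cannot tell apart. They show that for $d\ge2$ estimating the denoiser is strictly harder than Wasserstein deconvolution. \textbf{Theorem}~\ref{npmle} shows that the empirical Bayes estimator proposed in \cite[Appendix E]{GS} obeys the upper bounds that we obtain for $d\ge2$. This confirms, in model \eqref{model}, the consistency conjecture made there, with no further condition on $G$.

\subsection{Previous works}

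The link between \eqref{hard} and OT also appears in Freirich, Michaeli and Meir \cite{FMM}. The closest statistical work is that of Jaffe, Ignatiadis and Sen \cite{JIS}. They prove rates for the estimator of \cite[Appendix E]{GS}, for a range of likelihoods, under regularity assumptions on the oracle transport map. We assume nothing about this map, which may be discontinuous, and we also prove lower bounds. Liang \cite{Liang} expresses one-dimensional transport denoisers through higher-order scores. For logarithmic rates in Wasserstein deconvolution see \cite{DeM,WY}. Our use of moments follows the approach of Wu and Yang \cite{WY}.

Q1 is related to the quantitative stability of Brenier maps \cite{DM}. M\'erigot \cite{Mer} obtained the sharp $W_1^{1/4}$ bound in $\mathbb L^2$ for bounded, compactly supported source densities, and \cite{Ford,WW1} extend it. A sharp $W_2^{1/3}$ bound holds for uniform sources on convex bodies and for log-concave sources \cite{OAI,LM,Ruan,WW2}. We borrow the strategy, used in \cite{Mer,Ford,WW1}, of playing the duality gap against the second derivative of a convex potential. The constants in all these results depend on the source, and for some sources H\"older stability fails \cite{Let}. Our source is the law of $\tb_G(Z)$. It need not be log-concave, and it can concentrate arbitrarily close to a curved surface, so these results give no bound uniform in $G$. Our exponent $1/3$ comes from this degeneracy and is unrelated to the one above.

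\subsection{Outline}

Sections~\ref{s2} and \ref{s3} state the results, and Sections~\ref{s4} and \ref{s5} prove them. Section~\ref{s6} lists what remains open. Appendix~\ref{app} contains the construction for the high-dimensional lower bound.

\section{Stability of the OT-based denoiser}\label{s2}

\subsection{Preliminaries}

A \emph{randomized denoiser} is an $\Omega$-valued variable $Y$ defined jointly with $Z\sim\mu_G$. We identify a map $\delta$ with $Y=\delta(Z)$. Set
\[
\Ls_G(Y):=\E|Y-\tb_G(Z)|^2,\qquad \rho_G:=(\tb_G)_\sharp\mu_G .
\]
The risk of $\delta$ equals $\Ls_G(\delta)$ plus the Bayes risk, so we may use $\Ls_G$ in \eqref{hard} and \eqref{soft}. We call a pair $(q,\alpha)$ \emph{admissible} if
\[
1\le q<\tfrac32\ \text{ and }\ \alpha=\tfrac13,\qquad\text{or}\qquad \tfrac32\le q<\infty\ \text{ and }\ 0<\alpha<\tfrac1{2q}.
\]
Positive constants $c,C$ depend only on $d,R,q,\alpha$ and may change from line to line. We write $\phi$ for the standard normal density.

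We use Brenier's theorem in the following form \cite[Chapter 2]{Vil}. Let $\rho$ and $H$ have compact support, with $\rho$ absolutely continuous. Then there is a convex function $\varphi(x)=\max_{y\in\spt H}\{x\cdot y-\psi(y)\}$, with $\psi$ continuous, such that $\nabla\varphi$ is the unique optimal map from $\rho$ to $H$, and $\varphi(x)+\psi(y)=x\cdot y$ for $y=\nabla\varphi(x)$ and $\rho$-a.e.\ $x$.

\subsection{A uniform growth inequality}

\begin{theorem}\label{main}
For every $G\in\Ps(\Omega)$, problem \eqref{hard} has a unique solution $\delta_G^*=\nabla\varphi\circ\tb_G$, with $\varphi$ convex. If $(q,\alpha)$ is admissible, then every randomized denoiser $Y$ with law $H$ satisfies
\begin{equation}\label{growth}
\|Y-\delta^*_G(Z)\|_{\mathbb L^q}\le C\Big[\big(\Ls_G(Y)-\Ls_G(\delta_G^*)\big)_++W_1(H,G)\Big]^{\alpha}.
\end{equation}
In every dimension, \eqref{growth} fails for $\alpha>\min\{1/3,1/(2q)\}$.
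\end{theorem}

\begin{remark}[On the constant]
Removing the density assumption from the existence statement is routine in this model. The substance of the theorem is that $C$ does not depend on $G$. In particular, it stays bounded as the covariance of $G$ becomes singular.
\end{remark}

\section{Recovery from the observable space}\label{s3}

Let $\mathfrak r_q(\tau)$ be the supremum of $\|\delta-\delta^*_G\|_{\mathbb L^q(\mu_G)}$ over all $G\in\Ps(\Omega)$ and all solutions $\delta$ of \eqref{soft}. Let
\[
\mathfrak m_q(n):=\inf_{\widehat\delta}\sup_{G\in\Ps(\Omega)}\E\|\widehat\delta-\delta^*_G\|_{\mathbb L^q(\mu_G)},
\]
where $\widehat\delta$ is built from i.i.d.\ observations $Z_1,\dots,Z_n\sim\mu_G$. Put $\omega(x):=\log\log x/\log x$.

\begin{theorem}\label{rates}
Problem \eqref{soft} has a solution for every $G$ and $\tau$. Let $(\mathfrak e,\omega)$ stand for either $(\mathfrak r_q(\tau),\omega(1/\tau))$ with $\tau$ small, or $(\mathfrak m_q(n),\omega(n))$ with $n$ large.
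\begin{enumerate}[(i)]
\item If $d=1$ and $1\le q<\infty$, then $c\,\omega\le\mathfrak e\le C\omega$.
\item If $d\ge2$ and $1\le q<3/2$, then $c\,\omega^{1/3}\le\mathfrak e\le C\omega^{1/3}$.
\item If $d\ge2$ and $3/2\le q<\infty$, then for every $0<\alpha<1/(2q)$,
\[
c\,\omega^{\min\{\frac13,\ \frac1{2q}+\frac{92}d\}}\le\mathfrak e\le C\omega^\alpha .
\]
\end{enumerate}
\end{theorem}

Next let $\widehat G$ maximize $\sum_i\log f_H(Z_i)$ over $H\in\Ps(\Omega)$, and let $\mu_n$ be the empirical measure of the sample. Following \cite[Appendix E]{GS}, let $\widehat\pi$ be an optimal coupling of $\mu_n$ and $\widehat G$ for the cost $|\tb_{\widehat G}(z)-y|^2$, and set $\delta_{\widehat\pi}(z):=\int y\,d\widehat\pi(y\mid z)$.

\begin{theorem}\label{npmle}
The estimator $\delta^*_{\widehat G}$ attains the upper bounds on $\mathfrak m_q(n)$ in Theorem~\ref{rates}. Moreover, for admissible $(q,\alpha)$ and large $n$,
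\[
\sup_{G\in\Ps(\Omega)}\E\Big(\frac1n\sum_{i=1}^n|\delta_{\widehat\pi}(Z_i)-\delta^*_G(Z_i)|^q\Big)^{1/q}\le C\omega(n)^\alpha .
\]
\end{theorem}

\section{Proofs of the results from Section \ref{s2}}\label{s4}

\subsection{Reduction and a one-dimensional estimate}

Fix $G$. After a translation and a rotation, $G$ is centered, is supported in the ball of radius $2R$, and has covariance $\Sigma=\mathrm{diag}(\eps_1^2,\dots,\eps_d^2)$. Here $\eps_1\ge\dots\ge\eps_r>0$ and $\eps_j=0$ for $j>r$. The last $d-r$ coordinates of $Z$ are independent of the others and do not enter $\tb_G$, so they act only as external randomization.

On $\R^r$, the Jacobian $\mathsf C(z):=D\tb_G(z)$ is the posterior covariance, which is positive definite. Hence $\tb_G$ is a diffeomorphism of $\R^r$ onto its image, and $\rho_G$ has a density on $\R^r$.

Let $H\in\Ps(\Omega)$ be supported in the affine hull $\R^r$ of $G$. Brenier's theorem on $\R^r$ gives a map $\delta_{G,H}:=\nabla\varphi\circ\tb_G$ that pushes $\mu_G$ to $H$, with $\Ls_G(\delta_{G,H})=W_2^2(\rho_G,H)$. For every randomized denoiser $Y\sim H$,
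\begin{equation}\label{gap}
\Gamma:=\Ls_G(Y)-\Ls_G(\delta_{G,H})=2\E g,\qquad g:=\varphi(\tb_G(Z))+\psi(Y)-\tb_G(Z)\cdot Y\ge0 .
\end{equation}
If $\Gamma=0$, then $Y$ is a subgradient of $\varphi$ at $\tb_G(Z)$, so $Y=\delta_{G,H}(Z)$ almost surely. Thus $\delta_G^*=\delta_{G,G}$ is the unique solution of \eqref{hard}.

\begin{lemma}\label{oned}
Let $1<q<3/2$ and $\lambda>0$. Let $F$ be Lipschitz and $A$ bounded on $[-3,3]$. Suppose that, for a.e.\ $t$ and all $s$,
\[
|F'(t)|\le A(t),\qquad F(s)\ge F(t)+F'(t)(s-t)-A(t)(s-t)^2 .
\]
Then there is a function $m\ge0$ with $\int_{-1}^1m\le C\lambda\int_{-3}^3A^{2q-1}$ such that the following holds for a.e.\ $t\in[-1,1]$. Whenever numbers $a,g,B$ satisfy $|a|\le B$ and
\begin{equation}\label{sub}
F(s)\ge F(t)-g+(F'(t)+a)(s-t)-B(s-t)^2\quad\text{for all }s,
\end{equation}
we have $|a|^q\le3g/\lambda+3\lambda B^{2q-1}+m(t)$.
\end{lemma}

\begin{proof}
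Adding the hypothesis at $s=t\pm h$ and letting $h\to0$ shows that $F''+2A$ is a nonnegative measure. Testing it against a cutoff function gives
\[
V:=|F''|([-2,2])\le C\int_{-3}^3A .
\]
Let $\mathcal M(t):=\sup_{0<\ell\le1}\ell^{-1}|F''|([t-\ell,t+\ell])$ and
\[
m:=\min\{(3\lambda\mathcal M)^{1/(2-q)},\,3V\}^q .
\]
The weak-type maximal inequality gives $|\{m>v^q\}|\le C\lambda Vv^{q-2}$. Hence
\[
\int m\le C\lambda V\int_0^{3V}v^{2q-3}\,dv\le C\lambda V^{2q-1}\le C\lambda\int A^{2q-1}.
\]

Now assume $a\ne0$ and put $\ell:=\lambda|a|^{q-1}$. If $\ell>1$, then $|a|^q\le\lambda B^{2q-1}$. Otherwise, \eqref{sub} at $s=t+\ell\sgn a$ gives
\[
\ell|a|\le g+B\ell^2+\ell\,|F''|([t-\ell,t+\ell]).
\]
One of the three terms on the right is at least $\ell|a|/3$. The three cases give, in order, $|a|^q\le3g/\lambda$, $|a|^q\le3\lambda B^{2q-1}$ and $|a|^q\le m(t)$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

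For $y\in\R^r$ write $y_{\ge j}:=(y_j,\dots,y_r)$.

\begin{prop}\label{key}
In the setting of \eqref{gap}, let $s_j^2:=\int|y_{\ge j}|^2dH(y)$ and $1<q<3/2$. Then
\[
\E|Y-\delta_{G,H}(Z)|^q\le C\sum_{j=1}^r\min\big\{\Gamma^{1/2}s_j^{q-1/2}/\eps_j,\ s_j^q\big\}.
\]
\end{prop}

\begin{proof}
We may assume $r=d$. Write $T:=\delta_{G,H}$ and $\Delta:=Y-T(Z)$. The symbol $\kappa$ denotes a quantity of the form $Ce^{C|z|}$, which may grow from line to line.

\emph{Step 1: curves along which the stronger coordinates of $\tb_G$ are constant.}
The posterior has density between $1/\kappa$ and $\kappa$ with respect to $G$, so $\Sigma/\kappa\preceq\mathsf C\preceq\kappa\Sigma$. The derivatives of $\mathsf C$ are third posterior central moments, so $-2R\,\mathsf C\preceq\partial_l\mathsf C\preceq2R\,\mathsf C$. Thus the matrix $\overline{\mathsf C}:=\Sigma^{-1/2}\mathsf C\Sigma^{-1/2}$, its inverse and its first derivatives are bounded by $\kappa$.

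Fix $j$. Let $\mathsf S$ be the Schur complement of the leading $(j-1)\times(j-1)$ block $\overline{\mathsf C}_{<j}$. Define a vector field $V$ by
\[
V_i:=-\frac{\eps_j}{\eps_i}\big(\overline{\mathsf C}_{<j}^{-1}\overline{\mathsf C}_{<j,j}\big)_i\quad(i<j),\qquad V_j:=1,\qquad V_i:=0\quad(i>j).
\]
Then $u^j:=\mathsf CV/\eps_j^2$ satisfies $u^j_i=0$ for $i<j$ and $u^j_i=(\eps_i/\eps_j)\mathsf S_{ij}$ for $i\ge j$. Since the $\eps_i$ are nonincreasing,
\begin{equation}\label{tri}
|V|+|DV|+|u^j|+|Du^j|\le\kappa,\qquad u^j_j\ge1/\kappa .
\end{equation}

\emph{Step 2: the estimate on a unit cube.}
Let $Q$ be a unit cube and $Q^+$ its $1$-neighborhood, and evaluate $\kappa$ at the center of $Q$. On $Q^+$ the density $f_G$ varies by a factor of at most $\kappa$.

Cut $Q$ into slabs of thickness $2\ell_0$ in the direction $e_j$, with $\ell_0=1/\kappa$ small. Follow the integral curves $\zeta(t)$ of $V$ from the middle hyperplane of a slab, for $|t|\le3\ell_0$, keeping those that meet the slab. By \eqref{tri} these curves stay in $Q^+$ and cover the slab for $|t|\le\ell_0$. They parametrize their union with Jacobian between $1/2$ and $2$.

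Along such a curve, $x(t):=\tb_G(\zeta(t))$ has constant first $j-1$ coordinates, with $x'=\eps_j^2u^j$ and $|x''|\le\kappa\eps_j^2$. Put $F:=\varphi(x(\cdot))/\eps_j^2$. Take $y\in\spt H$ and let $g:=\varphi(x(t))+\psi(y)-x(t)\cdot y$. The inequality $\varphi(x(s))\ge x(s)\cdot y-\psi(y)$ gives
\[
F(s)\ge F(t)-g/\eps_j^2+(u^j\cdot y)(s-t)-\kappa|y_{\ge j}|(s-t)^2 .
\]
On almost every curve and for a.e.\ $t$, the choice $y=T(\zeta(t))$ has $g=0$ and $u^j\cdot y=F'(t)$.

Rescale time by $\ell_0$, which only changes powers of $\kappa$. Lemma~\ref{oned} then applies with $A=\kappa|T_{\ge j}|$, $a=u^j\cdot(y-T)$ and $B=\kappa(|T_{\ge j}|+|y_{\ge j}|)$. Integrating over $y=Y$, over the curves and over the slabs, we get for all $\lambda>0$
\[
\E[1_Q(Z)|u^j\cdot\Delta|^q]\le\frac{\kappa}{\lambda\eps_j^2}\E[1_Q(Z)g]+\kappa\lambda\,\E\big[1_{Q^+}(Z)(|T_{\ge j}|+|Y_{\ge j}|)^{2q-1}\big].
\]

\emph{Step 3: summation.}
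Fix any weight $\kappa_0(z)=C_0e^{C_0|z|}$. On each cube take $\lambda=\kappa\kappa_0\lambda_0$, multiply by $\kappa_0$, and sum over a tiling. The variable $Z$ has uniformly bounded exponential moments and $2q-1<2$, so H\"older's inequality yields
\[
\E[\kappa_0(Z)|u^j\cdot\Delta|^q]\le\frac{C\Gamma}{\lambda_0\eps_j^2}+C\lambda_0s_j^{2q-1}.
\]
Optimizing in $\lambda_0$ gives the first term of the minimum. H\"older's inequality also bounds the left side directly by $Cs_j^q$. Finally, the vectors $u^1,\dots,u^d$ form a triangular system, so \eqref{tri} gives $|\Delta|\le\kappa\sum_j|u^j\cdot\Delta|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
First let $H=G$ and $1<q<3/2$. Then $s_j\le\sqrt d\,\eps_j$. Distinguishing whether $\eps_j^3\ge\Gamma$, we find
\[
\min\{\Gamma^{1/2}\eps_j^{q-3/2},\ \eps_j^q\}\le\Gamma^{q/3}.
\]
So Proposition~\ref{key} gives \eqref{growth}.

For general $H$, couple $Y$ with $Y'\sim G$ so that $\E|Y-Y'|=W_1(H,G)$. Then $\Ls_G(Y')\le\Ls_G(Y)+4RW_1(H,G)$ and $\|Y-Y'\|_{\mathbb L^q}\le CW_1(H,G)^{1/3}$. Apply the first case to $Y'$.

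The case $q=1$ follows from Jensen's inequality. For $q\ge3/2$, use $\E|\Delta|^q\le C\E|\Delta|^{q'}$ with $q'<3/2$ close to $3/2$. Sharpness follows from Example~\ref{ex}.
\end{proof}

\section{Proofs of the results from Section \ref{s3}}\label{s5}

\subsection{Comparing two priors}

Put $\eta(G,G'):=\|f_G-f_{G'}\|_1+\|\tb_Gf_G-\tb_{G'}f_{G'}\|_1$.

\begin{lemma}\label{pert}
Let $G,G'\in\Ps(\Omega)$ and $\eta=\eta(G,G')$.
\begin{enumerate}[(a)]
\item We have $\eta\le CW_1(G,G')$ and $W_2(\mu_G,\mu_{G'})\le C\|f_G-f_{G'}\|_1^{1/4}$.
\item If all moments of $G$ and $G'$ of order at most $M$ agree, then $\eta\le(C/M)^{M/2}$.
\item For admissible $(q,\alpha)$, and $H\in\Ps(\Omega)$ supported in the affine hull of $G'$,
\[
\|\delta_{G',H}-\delta^*_G\|_{\mathbb L^q(\mu_G)}\le C[\eta+W_1(H,G)]^\alpha .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The maps $\theta\mapsto\phi(\cdot-\theta)$ and $\theta\mapsto\theta\phi(\cdot-\theta)$ are Lipschitz from $\Omega$ to $\mathbb L^1$. For the second bound, a maximal coupling gives $W_2^2\le2\int|z|^2|f_G-f_{G'}|$, and we apply Cauchy--Schwarz.

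(b) For a signed measure $\nu$ on $\Omega$, the Hermite expansion gives
\[
\|\nu*\phi\|_1^2\le\int\frac{(\nu*\phi)^2}{\phi}=\sum_{l\in\mathbb N^d}\frac1{l!}\Big(\int\theta^l\,d\nu\Big)^2 .
\]
Take $\nu=G-G'$ and $\nu=\theta_i(G-G')$. The sum is then at most $C\sum_{n\ge M}(dR^2)^n/n!$.

(c) We have $\|\tb_G-\tb_{G'}\|_{\mathbb L^1(\mu_G)}\le C\eta$. Hence $|\Ls_G-\Ls_{G'}|\le C\eta$ on all maps into $\Omega$, and $W_1(\rho_G,\rho_{G'})\le C\eta$. On $\Ps(\Omega)$, the function $W_2^2$ is $W_1$-Lipschitz in each argument. Therefore
\[
\Ls_G(\delta_{G',H})\le W_2^2(\rho_{G'},H)+C\eta\le\Ls_G(\delta_G^*)+C[\eta+W_1(H,G)].
\]
The law of $\delta_{G',H}$ under $\mu_G$ is within $\eta$ of $H$ in total variation. Now apply Theorem~\ref{main}.
\end{proof}

\begin{lemma}\label{deconv}
If $G,H\in\Ps(\Omega)$ and $W_2(\mu_G,\mu_H)\le1/x$ with $x$ large, then $W_q(G,H)\le C\omega(x)$.
\end{lemma}

\begin{proof}
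Fix an integer $\nu$ with $2\nu>q+1$. Let $\zeta_1,\dots,\zeta_d$ be independent, with the Jackson density proportional to $(\sin(Mu/2)/\sin(u/2))^{2\nu}$ on $[-\pi,\pi]$. Write $\Theta_i=R\cos\beta_i$ and replace it by $R\cos(\beta_i+\zeta_i)$. This moves $\Theta$ by at most $C/M$ in $\mathbb L^q$.

With respect to the product arcsine law on $[-R,R]^d$, the new law has density $\sum_lc_l\,\E[P_l(\Theta)]P_l$. Here $P_l$ runs over the rescaled tensor Chebyshev polynomials of degree at most $\nu M$ in each variable, and $|c_l|\le2^d$.

For $\Theta\sim G$ we have $\E P_l(\Theta)=\int\widetilde P_l\,d\mu_G$, where $\widetilde P_l(z):=\E P_l(z+\mathrm i\xi)$ and $\xi\sim N(0,I_d)$. Moreover $|\nabla\widetilde P_l(z)|\le C^M\E(1+|z|+|\xi|)^{CM}$. An optimal coupling of $\mu_G$ and $\mu_H$, with Cauchy--Schwarz, shows that these moments differ between $G$ and $H$ by at most $M^{CM}/x$. The two smoothed laws obey a total variation bound of the same form. Thus
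\[
W_q(G,H)\le C/M+C(M^{CM}/x)^{1/q}.
\]
Take $M=\lfloor c/\omega(x)\rfloor$ with $c$ small.
\end{proof}

\subsection{Upper bounds and proof of Theorem \ref{npmle}}

\emph{Existence in \eqref{soft}.} The continuous function $H\mapsto W_2^2(\rho_G,H)+W_2^2(\mu_H,\mu_G)/(2\tau)$ has a minimizer on the compact set $\Ps(\Omega)$. An optimal coupling of $\rho_G$ and this minimizer is induced by a function of $Z$. Indeed, use $\delta_{G,H}$ if $r=d$, and use the idle coordinate $Z_d$ for randomization if $r<d$. This function solves \eqref{soft}.

\emph{The bound on $\mathfrak r_q$.} Let $\delta$ solve \eqref{soft} and have law $H$. Comparison with $\delta_G^*$ gives $\Ls_G(\delta)\le\Ls_G(\delta^*_G)$ and $W_2^2(\mu_H,\mu_G)\le8R^2\tau$. By Lemma~\ref{deconv}, $W_q(H,G)\le C\omega(1/\tau)$. Theorem~\ref{main} now gives the upper bounds in (ii) and (iii).

If $d=1$, then $\|\delta-\delta_G^*\|_{\mathbb L^q(\mu_G)}=W_q(H,G)$. This is trivial when $G$ is a point mass. Otherwise $\delta=\delta_{G,H}$, and both maps are nondecreasing.

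\emph{The bound on $\mathfrak m_q$.} Saha and Guntuboyina \cite[Theorem 2.1]{SG} prove the following for $G\in\Ps(\Omega)$. Any estimated normal location mixture whose likelihood is at least that of $f_G$ has expected squared Hellinger error at most $C(\log n)^{d+1}/n$. Hence $\|f_{\widehat G}-f_G\|_1\le n^{-1/4}$ outside an event of probability $O(n^{-1/4})$. Lemmas~\ref{pert}(a) and \ref{deconv} then give
\[
\E W_q(\widehat G,G)\le C\omega(n).
\]
Lemma~\ref{pert}(a),(c), with $G'=H=\widehat G$, yields the upper bounds in (ii) and (iii) for $\delta^*_{\widehat G}$. If $d=1$, both maps are nondecreasing. The error is then
\[
W_q\big((\delta^*_{\widehat G})_\sharp\mu_G,G\big)\le W_q(\widehat G,G)+C\|f_{\widehat G}-f_G\|_1^{1/q}.
\]

\emph{The estimator $\delta_{\widehat\pi}$.} Condition on the sample. Couple $Z\sim\mu_G$ and $Z'\sim\mu_n$ optimally for $W_1$, and draw $Y\sim\widehat\pi(\cdot\mid Z')$. Posterior means are $R^2$-Lipschitz, so the argument for Lemma~\ref{pert}(c) gives
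\[
\Ls_G(Y)\le\Ls_G(\delta_G^*)+C[W_1(\mu_n,\mu_G)+W_1(\widehat G,G)].
\]
Next consider $Y':=\delta^*_G(Z')$. Its law $G_n$ is the empirical measure of $n$ i.i.d.\ draws from $G$, and
\[
\Ls_G(Y')\le\frac1n\sum_i|\delta_G^*(Z_i)-\tb_G(Z_i)|^2+CW_1(\mu_n,\mu_G).
\]
The average on the right differs from $\Ls_G(\delta^*_G)$ by $O(n^{-1/2})$ in expectation. Both $\E W_1(\mu_n,\mu_G)$ and $\E W_1(G_n,G)$ are $O(n^{-c})$, uniformly in $G$ \cite[Theorem 1]{FG}.

Theorem~\ref{main}, applied to $Y$ and to $Y'$, therefore bounds the expectation of $\|Y-Y'\|_{\mathbb L^q}$ over the sample by $C\omega(n)^\alpha$. Jensen's inequality, conditionally on $Z'$, finishes the proof.\qed

\subsection{Priors with equal moments and distant denoisers}

\begin{prop}\label{pairs}
Let $\beta=1$ with $d=1$, or $\beta=1/3$ with $d\ge2$, or $\beta=1/(2q)+92/d$ with $d\ge4$. For every large $M$ there are priors $G^\pm$ on the ball of radius $R/2$, with equal moments up to order $M$, such that
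\[
\|\delta^*_{G^+}-\delta^*_{G^-}\|_{\mathbb L^q(\mu_{G^+})}\ge cM^{-\beta}.
\]
\end{prop}

All three constructions use the same pair of laws on the line. For $-4M<l\le4M$, give the node $x_l:=\pi l/(4M)$ a probability $p_l$ proportional to $(\sin(Mx_l/2)/\sin(x_l/2))^4$. Let $K^+$ and $K^-$ be the laws of $\xi:=M\sin x_l$ conditioned on $l$ being even and odd, respectively.

The weight is a trigonometric polynomial of degree $2M-2$, and $(-1)^l=e^{4M\mathrm ix_l}$. Hence $\sum_l(-1)^lp_l\sin^nx_l=0$ for $0\le n\le M$. Also $p_0\ge c$ and $p_l\le C(1+|l|)^{-4}$. Consequently:
\begin{itemize}
\item $K^+$ and $K^-$ have disjoint supports in $[-M,M]$ and equal moments up to order $M$;
\item $K^+(\{0\})\ge c$, and every nonzero atom of $K^\pm$ has modulus at least $1/2$;
\item $K^\pm$ have bounded second moments and converge weakly, as $M\to\infty$, to distinct limits $K^\pm_\infty$.
\end{itemize}
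Put $K:=(K^++K^-)/2$ and $b:=R/8$.

\begin{proof}[Proof of Proposition \ref{pairs}]
In each case let $G^0:=(G^++G^-)/2$, $Z\sim\mu_{G^0}$ and $Y^\pm:=\delta_{G^0,G^\pm}(Z)$. By Lemma~\ref{pert}(b),(c), it suffices to bound $\|Y^+-Y^-\|_{\mathbb L^q}$ from below, since the errors are smaller than every power of $1/M$. Appending zero coordinates to the priors does not change this norm.

\emph{The case $\beta=1$.} Let $G^\pm$ be the law of $b\xi/M$ with $\xi\sim K^\pm$. Then $Y^+=0$ with probability at least $c$, while $|Y^-|\ge b/(2M)$.

\emph{The case $\beta=1/3$.} We may take $d=2$. Let $\xi\sim K$, let $S$ be an independent fair sign, and set $\Theta_1:=b(2S+\xi/M)$. The parity $(-1)^l$ is a function $\pi(\Theta_1)$. Let $G^\pm$ be the law of $(\Theta_1,\pm\eps\pi(\Theta_1))$, where $\eps:=c_0M^{-1/3}$. These priors have equal moments up to order $M$.

The measure $G^0$ is a product, so $\tb_{G^0}(z)=(x(z_1),\eps\tanh(\eps z_2))$. Since $\mathrm{Var}(\Theta_1)\ge4b^2$, the derivative $x'$ is bounded below on compact sets, uniformly in $M$.

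Let $T(Z_1)$ be the nondecreasing function of $Z_1$ that has the law of $\Theta_1$. Comparing $Y^\pm$ with the competitor $(T,\pm\eps\pi(T))$ gives
\begin{equation}\label{lex}
\E[x(Z_1)(T-Y_1^\pm)]\le2\eps\,\E|\eps\tanh(\eps Z_2)|\le C\eps^3 .
\end{equation}
The left side is the mean of the Fenchel gap $g$, as in \eqref{gap}, for the one-dimensional problem.

The interval $\{T=2b\}$ has probability at least $c$, so it contains an interval $I\subset[-C,C]$ of length $c$. The one-dimensional potential has slope $2b$ on $x(I)$. On the middle third $I'$ of $I$ we therefore have $g\ge c|Y_1^\pm-2b|$. This is at least $c/M$ unless $Y_1^\pm=2b$. By \eqref{lex},
\[
\Pp(Z_1\in I',\ Y_1^\pm\ne2b)\le Cc_0^3 .
\]
For small $c_0$ it follows that $Y^+=(2b,\eps)$ and $Y^-=(2b,-\eps)$ simultaneously, with probability at least $c$.

The third case is proved in Appendix~\ref{app}.
\end{proof}

\subsection{Lower bounds in Theorem \ref{rates}}

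For $\mathfrak m_q(n)$, take $M=\lceil C/\omega(n)\rceil$ in Proposition~\ref{pairs}, so that $\eta(G^+,G^-)\le n^{-2}$ by Lemma~\ref{pert}(b). The laws of the two samples are then within $1/n$ in total variation. Le Cam's two-point argument, in $\mathbb L^q$ of the measure $\min\{\mu_{G^+},\mu_{G^-}\}$, gives $\mathfrak m_q(n)\ge cM^{-\beta}$.

For $\mathfrak r_q(\tau)$, first convolve $G^\pm$ with the uniform law on the ball of radius $M^{-C_0}$. The moments still agree. By Lemma~\ref{pert}(a),(c), the conclusion of Proposition~\ref{pairs} persists if $C_0$ is large. Both priors now have $\eps_d\ge cM^{-C_0}$.

Take $M=\lceil C/\omega(1/\tau)\rceil$, so that $\eta:=\eta(G^+,G^-)\le\tau^8$. Let $\mathcal E^\pm$ be the objectives in \eqref{soft}, written with $\Ls_{G^\pm}$, and let $\delta^\pm$ be minimizers. By Lemma~\ref{pert} and its proof,
\[
\sup_\delta|\mathcal E^+(\delta)-\mathcal E^-(\delta)|\le C\eta^{1/4}/\tau\le C\tau .
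\]
Thus $\delta^-$ minimizes $\mathcal E^+$ up to an error $C\tau$.

Let $Z\sim\mu_{G^+}$, let $Y$ be $\delta^+(Z)$ or $\delta^-(Z)$ according to a fair coin, and let $H$ be the law of $Y$. Since $W_2^2$ is convex under mixtures,
\[
\Ls_{G^+}(Y)+\frac1{2\tau}W_2^2(\mu_H,\mu_{G^+})\le\min\mathcal E^++C\tau\le\mathcal E^+(\delta_{G^+,H})+C\tau .
\]
The penalty terms at the two ends are equal, so $\Gamma\le C\tau$ in \eqref{gap}. Proposition~\ref{key} gives
\[
\E|Y-\delta_{G^+,H}(Z)|^{4/3}\le C\tau^{1/2}M^{C_0}.
\]
Therefore $\|\delta^+-\delta^-\|_{\mathbb L^q(\mu_{G^+})}\le\tau^c$ for small $\tau$. By the triangle inequality, one of $\delta^\pm$ is at distance at least $cM^{-\beta}$ from the corresponding $\delta^*_{G^\pm}$.\qed

\section{Discussion and future work}\label{s6}

Our results are restricted to the normal location model with a bounded parameter set. Within this model, two points remain open. For $q\ge3/2$ we do not know whether the loss in $\alpha<1/(2q)$ can be removed. For $q>3/2$ we have not determined the recovery exponent in each fixed dimension $d\ge2$. In $\mathbb L^2$ it lies between $1/4$ and $\min\{1/3,\,1/4+92/d\}$, so it is smaller than $1/3$ in high dimension. We made no attempt to optimize the constant $92$.

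The proof of Proposition~\ref{key} relies mainly on the exponential family form of the posterior. Extensions to other exponential families are a natural next step.

\appendix
\section{The high-dimensional lower bound}\label{app}

We prove the third case of Proposition~\ref{pairs}. Choose $k\ge1$ with $d\in\{2k+2,2k+3\}$, and work in dimension $2k+2$.

The priors will carry labels $t_1,\dots,t_k$ that locate $Z$ along successive directions. A perturbation at level $0$ is passed up through these levels and gains a factor $N$ at each one. At the top it moves the boundary between two separated parts of the prior. We track it with oscillating test functions, as in homogenization \cite{Tar}.

Set $\gamma:=2^{-k-1}$ and define $N$ by $M=N^{2k+4-2\gamma}$. For $0\le j\le k+1$ put
\[
\lambda_j:=N^{\gamma(2^j-1)},\qquad\sigma_j:=N^{2j}\lambda_j^2\,N^{-140}/M .
\]
Then $\sigma_{k+1}=M\sigma_0=N^{-140}$, $\lambda_j\le N$ and $\lambda_{j+1}=N^\gamma\lambda_j^2$. Further let
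\[
p:=N^{-50},\qquad L:=3\sqrt{\log N},\qquad\Lambda:=(\log N)^{2/3},\qquad B:=[-\Lambda,\Lambda]^{2k+2}.
\]
We write $\tO(x)$ for a quantity bounded by $N^{o(1)}x$, so that $e^{C\Lambda}=\tO(1)$. The event $Z\notin B$ has probability smaller than every power of $1/N$. We discard its contribution to expectations without further mention.

\subsection{Auxiliary functions}

Let $a_N(r):=2+\cos Nr$. For $a\in[1,3]$ define
\[
w(x,a):=1+ae^{bx},\qquad\varrho(x,a):=\frac{\bar w(a)}{w(x,a)},\qquad h(x,a):=\frac1{\phi(x)}\int_{-L}^x(\varrho(x',a)-1)\phi(x')\,dx',
\]
where $\bar w(a)$ is chosen so that $h(L,a)=0$. Then
\begin{equation}\label{h}
h(\pm L,a)=0,\qquad(\partial_x-x)h=\varrho-1 .
\end{equation}
By Mills' ratio and \eqref{h}, $h$ and its derivatives of any fixed order are $\tO(1)$ for $|x|\le L+1$. Also $|\partial_ah|\le C$ for $|x|\le L$. We cut $h$ off smoothly on $L\le|x|\le L+1$. Denote by $\varrho_\infty,h_\infty$ the limits as $L\to\infty$. Since $\partial_a\log\varrho_\infty$ is strictly decreasing in $x$ and $\int\partial_a\varrho_\infty\,\phi=0$, we have $\partial_ah_\infty>0$.

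Let $Q^\pm$ and $Q_\infty^\pm$ be the nondecreasing maps from $N(0,1)$ to $K^\pm$ and $K^\pm_\infty$. Define
\[
\chi(x):=\int_0^x(Q^+_\infty-Q^-_\infty)(x')\,be^{bx'}dx',\qquad\Xi(a):=\int\chi'\,\partial_ah_\infty\,\phi\,dx=-\frac d{da}\int\chi\,\varrho_\infty\,\phi\,dx .
\]
The function $\Xi$ is analytic for $a>0$, and we claim that it is not identically zero. Otherwise there is a constant $c_1$ with $\int(\chi-c_1)\phi/(1+ae^{bx})\,dx=0$ for all $a\in[1,3]$. Injectivity of the Stieltjes transform then forces $\chi\equiv c_1$, which contradicts $K_\infty^+\ne K_\infty^-$. So $\Xi$ has finitely many zeros in $[1,3]$. With $\sgn0:=1$, set
\[
v(t,S):=S\sgn\Big[\Xi(a_N(t_1))\prod_{j=1}^k(-\sin Nt_j)\Big],\qquad t\in\R^k,\ S=\pm1 .
\]

\subsection{The reference prior}

Write $z=(z_0,\dots,z_{k+1},z_1',\dots,z_k')$, with corresponding unit vectors $e_j,e_j'$. Let $\mathcal A$ be the basis formed by
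\[
be_j\quad(0\le j\le k+1),\qquad b(e_{j-1}+e_j)+N^{-10}e_j'\quad(1\le j\le k).
\]
Its dual basis has norm $O(N^{10})$. Let $A$ take each value $\theta\in\mathcal A$ with probability $pe^{|\theta|^2/2}$, and the value $0$ otherwise.

Given a prior with posterior mean $\tb$, let $X_j(z)$ and $X_j'(z)$ be the coordinates of $\tb(z)/p$ in this basis. For $t\in[-2\Lambda,2\Lambda]^k$ and $S=\pm1$ define
\begin{align*}
F_j(z,r)&:=X_j-e^{br}+a_N(r)\,(X_j'-e^{br}X_{j-1}),\\
U(z,t,S)&:=\sum_{j=1}^k\sigma_j\int_0^{t_j}F_j(z,r)\,dr+\sigma_{k+1}S\,(X_{k+1}-1).
\end{align*}
These expressions are affine in $\tb(z)$. So there are continuous functions $y$ and $\Psi$, not depending on the prior, such that for $|\xi|\le M$
\begin{equation}\label{y}
U(z,t,S)+\sigma_0\xi X_0(z)=\tb(z)\cdot y(t,S,\xi)-\Psi(t,S).
\end{equation}
They satisfy $|y|=\tO(N^{-80})$ and $be_{k+1}\cdot y=N^{-90}S$.

Let $\mathcal K$ be the convex, weakly compact set of laws $\nu$ of $(A,t,S)$ with the above marginal for $A$. Let $G_\nu$ be the law of $A+y(t,S,\xi)$, where $\xi\sim K$ is independent of $(A,t,S)$. Using the posterior mean of $G_\nu$, maximize
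\[
\E[\tb(Z)\cdot A+U(Z,t,S)]
\]
over all joint laws with $Z\sim\mu_{G_\nu}$ and with the law of $(A,t,S)$ in $\mathcal K$. Let $\Phi(\nu)\subset\mathcal K$ be the set of $(A,t,S)$-marginals of the maximizers.

This set is nonempty and convex. The graph of $\Phi$ is closed: under weak convergence of $\nu$, the law $\mu_{G_\nu}$ converges in total variation, $\tb$ converges boundedly and locally uniformly, and the optimal value converges. A correspondence with these properties, on a compact convex subset of a locally convex space, has a fixed point \cite{Gli}.

Fix such a point $\nu$, and put $G^0:=G_\nu$, $\tb:=\tb_{G^0}$ and $Z\sim\mu_{G^0}$. We obtain $(A^*,t^*,S^*)\sim\nu$ such that $(t^*,S^*)$ maximizes $U(Z,\cdot,\cdot)$ and $(\tb(Z),A^*)$ is an optimal coupling. The support of $G^0$ affinely spans $\R^{2k+2}$.

\subsection{Adapted coordinates}

By Bayes' formula, $\Pp(A=\theta\mid Z=z)/p=e^{\theta\cdot z}+\tO(N^{-50})$ in $C^1(B)$ for $\theta\in\mathcal A$. The term $y$ contributes $\tO(N^{-20})$ to $X_j$ and $X_j'$. Hence $f_{G^0}=\phi\,(1+O(N^{-9}))$ on $B$, and in $C^1(B)$
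\[
X_j=e^{bz_j}+O(N^{-9}),\qquad X_j'=e^{b(z_{j-1}+z_j)}+O(N^{-9}).
\]
So $F_j$ equals
\[
F_j^\circ(z,r):=(e^{bz_j}-e^{br})\,w(z_{j-1},a_N(r))
\]
up to an error that is $O(N^{-7})$, together with its derivatives $\nabla_z$, $\partial_r$ and $\partial_r\nabla_z$.

It follows that $F_j(z,r)$ has the sign of $z_j-r$ when $|r-z_j|\ge N^{-6}$, and that $\partial_rF_j\le-N^{-o(1)}$ when $|r-z_j|\le N^{-2}$. Thus $F_j(z,\cdot)$ has a unique zero $s_j(z)$, and
\begin{equation}\label{conc}
(s_j-r)F_j(z,r)\ge N^{-o(1)}(s_j-r)^2 .
\end{equation}
By the implicit function theorem, $s_j=z_j+O(N^{-4})$ in $C^1(B)$. Put $s_j:=b^{-1}\log X_j$ for $j=0$ and $j=k+1$. Then, on $B$,
\[
t_j^*=s_j\quad(1\le j\le k),\qquad S^*=\sgn s_{k+1}.
\]

We use $s=(s_0,\dots,s_{k+1},z')$ as coordinates on $B$ and write $\partial_i:=\partial/\partial s_i$. In these coordinates the density of $Z$ is $\phi\,(1+O(N^{-3}))$. The difference $E_j(s,r):=F_j(z(s),r)-F_j^\circ(s,r)$ vanishes at $r=s_j$, and both $\partial_iE_j$ and $\partial_r\partial_iE_j$ are $\tO(N^{-3})$. In particular $\partial_iE_j=0$ at $r=s_j$ when $i\ne j$. Therefore
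\begin{equation}\label{dF}
\begin{aligned}
\partial_iF_j&=\tO(|r-s_j|)\qquad(i\ne j),\\
\partial_jF_j&=be^{bs_j}w(s_{j-1},a_N(s_j))+\tO(N|r-s_j|+N^{-3}).
\end{aligned}
\end{equation}

Let $B_0:=\{s\in[-L,L]^{2k+2}\}$. Its complement has probability $\tO(N^{-9/2})$. Let $\E_0$ denote expectation with the law of $s$ replaced by the standard normal law conditioned on $B_0$, keeping all conditional laws given $s$. For any variable $X$, Cauchy--Schwarz gives
\begin{equation}\label{E0}
\E_0|X|\le2\E|X|,\qquad|\E_0X-\E X|\le CN^{-2}\|X\|_{\mathbb L^2}.
\end{equation}

\subsection{The two priors and their duality gaps}

Let $G^\pm$ be the law of $A+y(t,S,\xi)$, where $(A,t,S)\sim\nu$ and, conditionally, $\xi\sim K^{\pm v(t,S)}$. Since $y$ is affine in $\xi$, the two priors have equal moments up to order $M$. Their average is $G^0$.

Fix a sign and let $Y=Y^\pm=\nabla\varphi(\tb(Z))$. Draw $(A,t,S,\xi)$ from its conditional law given that $A+y(t,S,\xi)=Y$. Put
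\[
D:=t-t^*,\qquad\varsigma:=\pm v(t,S),\qquad\varsigma^*:=\pm v(t^*,S^*).
\]
Let $\varphi_A,\psi_A$ be Brenier potentials for $(\tb(Z),A^*)$ with $\psi_A(0)=0$. Define
\[
g:=\big[\varphi_A(\tb)+\psi_A(A)-\tb\cdot A\big]+\big[U(Z,t^*,S^*)-U(Z,t,S)\big].
\]
Both brackets are nonnegative. By \eqref{conc}, on $B$,
\begin{equation}\label{glow}
g\ge N^{-o(1)}\Big(\sum_{j=1}^k\sigma_jD_j^2+\sigma_{k+1}|s_{k+1}|\,1_{S\ne S^*}\Big).
\end{equation}

We also claim that
\begin{equation}\label{gA}
g\ge p\,1_{A\ne0}\qquad\text{on }B_0.
\end{equation}
All inner products of elements of $\mathcal A$ are nonnegative. So for each $\theta\in\mathcal A$ there is $j$ with $\tb\cdot\theta\ge cpe^{bz_j}$ on $B$. The event $\{Z\in B,\ Z_j>3L\}$ has probability $N^{-81/2+o(1)}$, which exceeds $\Pp(A^*\neq0)=O(p)$. It therefore meets $\{A^*=0\}$, where $\tb\cdot\theta\le\psi_A(\theta)$. Hence $\psi_A(\theta)\ge cpe^{3bL}$. On $B_0$ we have $\tb\cdot\theta\le Cpe^{2bL}$, and $\varphi_A\ge0$ everywhere. This proves \eqref{gA}.

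\begin{lemma}\label{energy}
For $1\le j\le k$,
\begin{equation}\label{D}
\|D_j\|_{\mathbb L^2}=\tO(N^{-j}/\lambda_j),\qquad\Pp(S\ne S^*)=\tO(N^{-k-1}/\lambda_{k+1}).
\end{equation}
Moreover, $\E g\le\sigma_0N^{-c}$ and $\E|\xi-Q^{\varsigma^*}(s_0)|\le N^{-c}$.
\end{lemma}

\begin{proof}
The law of $(s_0,A^*,t^*,S^*)$ is within $O(N^{-2})$ of $N(0,1)\otimes\nu$ in total variation. So there is $\zeta\sim N(0,1)$, independent of $(A^*,t^*,S^*)$, with $\Pp(\zeta\ne s_0)=O(N^{-2})$. Put $\xi^*:=Q^{\varsigma^*}(\zeta)$.

The tuple $(A^*,t^*,S^*,\xi^*)$ has the same law as $(A,t,S,\xi)$, so it defines a competitor for $Y$. Optimality of $Y$ and \eqref{y} give
\begin{equation}\label{en}
\E g\le\sigma_0\E[X_0(\xi-\xi^*)]=\sigma_0\E[e^{b\zeta}(\xi-\xi^*)]+O(\sigma_0N^{-c}).
\end{equation}
In particular $\E g=O(\sigma_0)$. Since $s_{k+1}$ has bounded density, \eqref{glow} yields \eqref{D}.

By \eqref{D}, $\|ND_j\|_{\mathbb L^2}=\tO(N^{-\gamma})$. The function $v$ changes sign at a bounded number of points in each period of $Nt_j$, and $Ns_j$ has bounded density modulo $2\pi$. Hence $\Pp(\varsigma\ne\varsigma^*)\le N^{-c}$.

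Define convex functions $\varphi^\pm_0$ on $(0,\infty)$ by $\varphi_0^\pm(e^{bx}):=\int_0^xQ^\pm(x')be^{bx'}dx'$, and let $\psi_0^\pm$ be their Legendre transforms. Set
\[
g_0:=\varphi_0^\varsigma(e^{b\zeta})+\psi_0^\varsigma(\xi)-e^{b\zeta}\xi\ge0 .
\]
The analogous gap for $(\varsigma^*,\xi^*)$ is zero, and $(\varsigma,\xi)$ has the same law as $(\varsigma^*,\xi^*)$. Thus
\[
\E[e^{b\zeta}(\xi-\xi^*)]=-\E g_0+\E\big[\varphi_0^\varsigma(e^{b\zeta})-\varphi_0^{\varsigma^*}(e^{b\zeta})\big].
\]
The variables $\varphi_0^\pm(e^{b\zeta})$ are bounded in $\mathbb L^{3/2}$, so the last term is $O(N^{-c})$. With \eqref{en} we get $\E g/\sigma_0+\E g_0\le N^{-c}$.

Finally, convexity gives, for $0<\ell<1$,
\[
|\xi-Q^\varsigma(\zeta)|\le Ce^{b|\zeta|}g_0/\ell+Q^\varsigma(\zeta+\ell)-Q^\varsigma(\zeta-\ell).
\]
For either sign, $\E[Q^\pm(\zeta+\ell)-Q^\pm(\zeta-\ell)]\le C\ell$. Restrict to $|\zeta|\le\Lambda$ and choose $\ell$ to be a small negative power of $N$. Then replace $(\varsigma,\zeta)$ by $(\varsigma^*,s_0)$, using H\"older's inequality.
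\end{proof}

\subsection{Passing the perturbation up the levels}

Consider the Lipschitz function $u:=\varphi\circ\tb-\max_{t,S}U$ on $B_0$. By \eqref{y} and the envelope theorem, almost surely
\[
\partial_iu=\partial_i\tb\cdot A+\sigma_0\xi\,\partial_iX_0+\sum_{j=1}^k\sigma_j\int_{s_j}^{t_j}\partial_iF_j\,dr+\sigma_{k+1}(S-S^*)\,\partial_iX_{k+1}.
\]
Since $\partial_i\tb=\tO(p)$, the first term is $\tO(g)$ by \eqref{gA}. Using \eqref{dF} and \eqref{glow}, we obtain for $1\le j\le k$
\begin{equation}\label{du}
\begin{aligned}
\partial_0u&=\sigma_0be^{bs_0}\xi+\tO(g),\\
\partial_ju&=\sigma_jbe^{bs_j}w(s_{j-1},a_N(s_j))D_j+\tO(Ng+N^{-3}\sigma_j|D_j|),\\
\partial_{k+1}u&=\sigma_{k+1}be^{bs_{k+1}}(S-S^*)+\tO(g).
\end{aligned}
\end{equation}

Fix a smooth nonzero function $\iota\ge0$ supported in $[-1,1]$, and write $\partial_j^*:=\partial_j-s_j$. Define functions $I_j(s_j,\dots,s_k,S^*)$ recursively by
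\[
I_k:=S^*\iota(s_k),\qquad I_{j-1}:=\partial_j^*\big[h(s_{j-1},a_N(s_j))\,I_j\big].
\]
By induction, $I_j$ vanishes at $s_j=\pm L$, and $I_j$ and its $s_j$-derivatives of any fixed order are $\tO(N^{k-j})$. One further derivative in $s_i$, with $i>j$, costs at most a factor $\tO(N)$. Also, on $B_0$,
\begin{equation}\label{I0}
I_0=N^kS^*\iota(s_k)\prod_{j=1}^k(-\sin Ns_j)\,\partial_ah(s_{j-1},a_N(s_j))+\tO(N^{k-1}).
\end{equation}
Put $J_j:=\E_0[I_j\,\partial_ju]$.

\begin{lemma}\label{tele}
For $1\le j\le k$, we have $J_{j-1}+J_j=O(\sigma_0N^{k-c})$.
\end{lemma}

\begin{proof}
Let $P$ be Lipschitz in $(s_i,s_j)$ and vanish on the faces $s_i=\pm L$ and $s_j=\pm L$. Integration by parts gives
\begin{equation}\label{ibp}
\E_0[\partial_iu\,\partial_j^*P]=\E_0[\partial_ju\,\partial_i^*P].
\end{equation}
Take $i=j-1$ and $P=h(s_{j-1},a_N(s_j))I_j$. By \eqref{h}, we get $J_{j-1}+J_j=\E_0[\varrho I_j\,\partial_ju]$.

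Now use $\varrho w=\bar w$, together with \eqref{du}, \eqref{E0} and Lemma~\ref{energy}. Note that $\sigma_jN^{k-j}\|D_j\|_{\mathbb L^2}=\tO(\sigma_0N^{k+1})$. The result is
\begin{equation}\label{mid}
J_{j-1}+J_j=\sigma_j\E\big[be^{bs_j}\bar w(a_N(s_j))\,I_jD_j\big]+O(\sigma_0N^{k-c}).
\end{equation}

It remains to use the fact that $(t,S)$ and $(t^*,S^*)$ have the same law. Let
\[
\mathsf W(t,S):=\int_0^{t_j}be^{bx}\,\bar w(a_N(x))\,I_j(x,t_{j+1},\dots,t_k,S)\,dx ,
\]
so that $\E[\mathsf W(t,S)-\mathsf W(t^*,S^*)]=0$. First replace $S$ and the $t_i$ with $i>j$ by their starred values, and then expand to second order in $t_j$. This bounds the main term of \eqref{mid} by
\[
\tO(\sigma_jN^{k-j})\Big(N\sum_{i>j}\E|D_i|+\Pp(S\ne S^*)+N\,\E D_j^2\Big).
\]
By \eqref{D}, the first two terms contribute $\tO(\sigma_0N^k\lambda_j^2/\lambda_{j+1})=\tO(\sigma_0N^{k-\gamma})$. By \eqref{glow}, the third contributes $\tO(N^k\E g)=O(\sigma_0N^{k-c})$.
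\end{proof}

\subsection{Conclusion}

We now indicate the prior $G^\pm$ by a superscript. By \eqref{du} and Lemma~\ref{energy},
\[
J_0^+-J_0^-=\sigma_0\E_0\big[be^{bs_0}(Q^+-Q^-)(s_0)\,v(t^*,S^*)\,I_0\big]+O(\sigma_0N^{k-c}).
\]
Insert \eqref{I0} and let $N\to\infty$. We have $Q^\pm\to Q_\infty^\pm$ in $\mathbb L^{3/2}(\phi)$, and $\partial_ah\to\partial_ah_\infty$ boundedly. Integrate over $s_0$, and average over the phases $Ns_j$ by the Riemann--Lebesgue lemma. By the choice of $v$,
\[
\frac{J_0^+-J_0^-}{\sigma_0N^k}\longrightarrow\E\Big[\iota(s_k)\,|\Xi(a_1)|\prod_{j=1}^k|\sin\vartheta_j|\prod_{j=2}^k\partial_ah_\infty(s_{j-1},a_j)\Big]>0 .
\]
Here the $s_j$ are standard normal, the $\vartheta_j$ are uniform on $[0,2\pi]$, all are independent, and $a_j:=2+\cos\vartheta_j$. Lemma~\ref{tele} now gives
\[
|J_k^+-J_k^-|\ge c\,\sigma_0N^k .
\]

For an upper bound on the same quantity, apply \eqref{ibp} to the indices $k$ and $k+1$, with
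\[
P=\iota(s_k)\,\phi(s_{k+1})^{-1}\int_{-L}^{s_{k+1}}\sgn(x)\phi(x)\,dx .
\]
This gives $J_k=\E_0[\partial_{k+1}u\,\partial_k^*P]$, and $\partial_k^*P$ is bounded. By \eqref{du},
\[
|J_k^+-J_k^-|=\tO\big(\sigma_{k+1}\Pp(S^+\ne S^-)+\sigma_0\big).
\]
Comparing the two bounds, for large $N$,
\[
\Pp(S^+\ne S^-)\ge N^{k-o(1)}/M\ge M^{-1/2}N^{-2}.
\]

On this event $|Y^+-Y^-|\ge cN^{-90}$. Indeed, if $A^+=A^-$ this follows from $be_{k+1}\cdot y=N^{-90}S$. If $A^+\ne A^-$, the distance is at least $b/2$. Since $N\le M^{1/(2k+3)}\le M^{1/d}$, we conclude that
\[
\|Y^+-Y^-\|_{\mathbb L^q}\ge cN^{-92}M^{-1/(2q)}\ge cM^{-1/(2q)-92/d}.
\]
This completes the proof of Proposition~\ref{pairs}.\qed

\end{document}
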